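\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Instance-optimal testing of isomorphism to a given graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every graph or uniform hypergraph $H$, we determine how many queries are
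needed to test isomorphism to $H$. Up to polylogarithmic factors and a small
additive change in the proximity parameter, the answer is the square root of
the number of vertices that must be sampled from $H$ for the sample to be close
to $H$ in edit distance.
\end{abstract}

\maketitle

\section{Introduction and main results}

A property tester reads a small part of a large graph and must tell graphs with
a given property from graphs that would need many changes to acquire it. The
subject was developed by Goldreich, Goldwasser and Ron~\cite{GGR}, and the
book~\cite{Gol} gives an overview. Isomorphism is the basic example of a
property that cannot always be tested with a bounded number of
queries~\cite{AFKS}. We ask how the cost of testing isomorphism to a given graph
$H$ depends on $H$.

Our arguments work in every uniformity, so fix $k\ge2$. A \emph{$k$-graph} on a
finite set $V$ is a symmetric function $H\colon V^k\to\{0,1\}$ that vanishes on
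tuples with a repeated entry. For two functions $G,H$ on $V^k$, let $d(G,H)$ be
the fraction of tuples on which they differ. For a map $\phi\colon U\to V$, write
$(H\circ\phi)(u_1,\dots,u_k)=H(\phi(u_1),\dots,\phi(u_k))$. The \emph{edit
distance} between $k$-graphs $G$ and $H$ of the same order is
\[
 \delta(G,H)=\min\{d(G,H\circ\pi)\colon \pi\text{ a bijection}\}.
\]
An \emph{$\eps$-tester for $H$} is a randomized algorithm that knows $H$ and
queries values of an unknown $k$-graph $G$ on the same vertex set. It must accept
with probability at least $2/3$ if $G$ is isomorphic to $H$, and reject with
probability at least $2/3$ if $\delta(G,H)>\eps$. We write $Q_\eps(H)$ for the
least number of queries of such an algorithm, which may be adaptive.

The worst case over all graphs of order $n$ was found by Fischer and
Matsliah~\cite{FM}. For fixed $\eps$, they showed that
$\sqrt n\,(\log n)^{O(1)}$ queries always suffice and that some graphs require
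$\Omega(\sqrt n)$. Related worst-case bounds are known for two unknown
graphs~\cite{FM,OS} and for tolerant testing~\cite{CGMS}. They say little about
a particular $H$, which can be far easier to test.

The dependence on $H$ was first studied by Fischer~\cite{Fis}. His result is
conveniently described by the \emph{partition number} $N_\alpha(H)$. For
$\alpha\ge0$, this is the least $N$ for which there are a map
$f\colon V\to[N]$ and a symmetric function $R\colon[N]^k\to\{0,1\}$ with
$d(H,R\circ f)\le\alpha$. Note that $N_\alpha(H)\le|V|$. Fischer proved that
isomorphism to the members of a family of graphs is testable with a bounded
number of queries for each $\eps>0$ if and only if their partition numbers are
bounded for each $\alpha>0$. His lower bound relies on Szemer\'edi's Regularity
Lemma. Chakraborty, Fischer, Garc\'ia-Soriano and Matsliah~\cite{CFGM} removed
the Regularity Lemma and extended the result to hypergraphs. These theorems
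identify the graphs that are easy to test, but leave open the order of
magnitude of $Q_\eps(H)$. For the analogous problem of testing identity to a
given probability distribution, matching bounds for every instance were obtained
by Valiant and Valiant~\cite{VV17}. To the best of our knowledge, no such bounds
were known for graphs.

The quantity that governs $Q_\eps(H)$ turns out to be a rate of convergence. Let
$G$ and $H$ be $k$-graphs on $U$ and $V$, possibly of different sizes. For a
probability distribution $X$ on $U\times V$, put
\[
 \cost(X)=\PP\big(G(u_1,\dots,u_k)\ne H(v_1,\dots,v_k)\big),
\]
where $(u_1,v_1),\dots,(u_k,v_k)$ are drawn independently from $X$. We call $X$
an \emph{overlay} if both of its marginals are uniform. The \emph{fractional edit
distance} $\delta^*(G,H)$ is the least cost of an overlay
(see~\cite[Chapter~8]{Lov}). We regard a sequence $w\in V^M$ as a map
$[M]\to V$ and write $H[w]=H\circ w$. This is a $k$-graph on $[M]$.

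\begin{definition}\label{def:K}
Let $\Delta_M(H)=\EE\,\delta^*(H,H[w])$, where $w\in V^M$ is uniformly random.
For $\eps>0$, the \emph{sampling number} $K_\eps(H)$ is the least positive
integer $K$ such that $\Delta_M(H)\le\eps$ for all $M\ge K$.
\end{definition}

Thus $K_\eps(H)$ is the sample size from which on a blow-up of the sample is
$\eps$-close to $H$ on average. Our main result says that $Q_\eps(H)$ is
essentially its square root.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is a constant $C$ such that, for every $k$-graph $H$,
every $\eps>0$ and every $0<\gamma\le1/2$,
\begin{enumerate}[\rm(i)]
\item\label{it:lower} $Q_\eps(H)\ge\gamma^{C}\sqrt{K_{\eps+\gamma}(H)}-1$, and
\item\label{it:upper} $Q_{\eps+\gamma}(H)\le\sqrt K\,\big(\gamma^{-1}\log_2(2K)\big)^{C}$,
where $K=K_\eps(H)$.
\end{enumerate}
The tester in~\ref{it:upper} is non-adaptive.
\end{theorem}

Neither bound involves the order of $H$. For the partition number we obtain the
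following consequence.

\begin{corollary}\label{cor:partition}
For every $k\ge2$ there is a constant $C$ such that, for every $k$-graph $H$,
all $\eps>0$, $\alpha\ge0$ and $0<\gamma\le1/2$,
\begin{enumerate}[\rm(i)]
\item $Q_\eps(H)\ge k^{-1}\sqrt{(N_\eps(H)-1)/3}$, and
\item $Q_{2\alpha+\gamma}(H)\le\sqrt N\,\big(\gamma^{-1}\log_2(2N)\big)^{C}$,
where $N=N_\alpha(H)$.
\end{enumerate}
\end{corollary}

Part~(i) is a direct application of the construction in~\cite{CFGM} and is
included for comparison. Part~(ii) shows that its exponent $1/2$ is correct for
every $H$. The case $\alpha=0$ recovers the bound of Fischer and Matsliah, up to
the power of the logarithm, in every uniformity. The factor $2$ in part~(ii)
cannot be lowered, and $N_\eps$ in part~(i) cannot be replaced by
$N_{\eps-\gamma}$ (see Example~\ref{ex:random}). Hence the partition number can
locate $Q_\eps(H)$ only up to a factor of two in $\eps$, whereas the sampling
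number does so up to an additive $\gamma$. We have not tried to optimize the
constant $C$ or the running time.

Our tester follows the plan of Fischer and Matsliah. It guesses how a small core
of $G$ is mapped, labels other vertices by their adjacencies to the core, and
tests the distribution of the labels. Two obstacles arise when the labels are
the vertices of a small approximation to $H$. First, the distribution of the
labels now varies with the core, and testing a distribution on $M$ points with
tolerance in total variation takes $\Omega(M/\log M)$ samples~\cite{VV11}. We
use an entropy-regularized labeling, for which the core changes almost all label
probabilities by a factor close to $1$. A collision count with $O(\sqrt M)$
samples tolerates such errors. Second, the tester certifies only that $G$ is
close to a sample of $H$, and the triangle inequality would then lose a factor
of two. We avoid this loss by showing that a fixed graph cannot be much closer
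to a typical sample of $H$ than to $H$ itself.

This last statement is proved in Section~\ref{sec:overlays}. The two halves of
Theorem~\ref{thm:main} are then proved as Theorems~\ref{thm:lower}
and~\ref{thm:upper}.

\section{Overlays and samples}\label{sec:overlays}

We write $\TV$ for total variation distance, and $C_k$ for constants that depend
only on $k$ and may differ between occurrences. In this section, $G$ and $H$ are
$k$-graphs on $U$ and $V$.

\begin{fact}\label{fact:tv}
Let $X$ and $X'$ be distributions on $U\times V$.
\begin{enumerate}[\rm(a)]
\item We have $|\cost(X)-\cost(X')|\le k\TV(X,X')$.
\item If one marginal of $X$ is uniform and the other is within total variation
distance $\tau$ of uniform, then $\delta^*(G,H)\le\cost(X)+k\tau$.
\end{enumerate}
\end{fact}

\begin{proof}
For~(a), couple the $k$ draws from $X$ with the $k$ draws from $X'$. For~(b),
use a maximal coupling to change the non-uniform coordinate into a uniform one.
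This gives an overlay within distance $\tau$ of $X$, and~(a) applies.
\end{proof}

We need two lemmas on $\delta^*$. The first compares it with $\delta$, and is
proved by the rounding procedure of Arora, Frieze and Kaplan~\cite{AFK}.

\begin{lemma}[Rounding Lemma]\label{lem:rounding}
If $|U|=|V|=n$, then $\delta(G,H)\le\delta^*(G,H)+k^2\log_2(4n)/\sqrt n$.
\end{lemma}

The second is the main result of this section. Its error term depends on neither
$G$ nor $H$. No inequality of this kind holds in the opposite direction, as
$\Delta_M(H)$ can be large.

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $M\ge3$ and let $w\in V^M$ be uniformly random. Then
\[
 \delta^*(G,H)\le\EE\,\delta^*(G,H[w])+\omega(M),
 \qquad\text{where}\quad \omega(M)=\frac{8k^2\sqrt{\ln M}}{M^{1/4}}.
\]
\end{lemma}

For $0<\eta\le1$, let $M_0(\eta)\ge3$ be the least integer such that
$\omega(M)\le\eta$ for all $M\ge M_0(\eta)$. Then
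\begin{equation}\label{eq:M0}
 (8k^2/\eta)^4\le M_0(\eta)\le C_k\eta^{-5}.
\end{equation}
We postpone both proofs and first collect the properties of samples that will be
used later.

\begin{lemma}\label{lem:samples}
Let $0<\eta\le1$ and let $w\in V^M$ be uniformly random.
\begin{enumerate}[\rm(a)]
\item If $M\ge M_0(\eta)$, then $\delta^*(G,H[w])$ is within $\eta$ of its
expectation with probability at least $19/20$.
\item If $M\ge M_0(\eta)$ and $M'\ge kM/\eta$, then
$\Delta_{M'}(H)\le\Delta_M(H)+2\eta$.
\item If $\alpha\ge0$ and $M\ge k^2N_\alpha(H)/\eta^2$, then
$\Delta_M(H)\le2\alpha+\eta$.
\end{enumerate}
\end{lemma}

In particular, part~(c) shows that $K_\eps(H)$ is finite.

\begin{proof}
Changing the entry $w_i$ affects $H[w]$ only on tuples that contain $i$. It
therefore changes the cost of each overlay, and hence $\delta^*(G,H[w])$, by at
most $k/M$. By the Efron--Stein inequality, the variance of $\delta^*(G,H[w])$ is
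at most $k^2/(2M)$. Now~(a) follows from Chebyshev's inequality
and~\eqref{eq:M0}.

For~(b), let $w'\in V^{M'}$ and $j\in[M']^M$ be independent and uniform. Applying
Lemma~\ref{lem:sampling} to the pair $(H,H[w'])$ and averaging over $w'$ gives
\[
 \Delta_{M'}(H)\le\EE\,\delta^*(H,H[w'\circ j])+\eta .
\]
For each $s$ with $j_s\in\{j_1,\dots,j_{s-1}\}$, replace the $s$th entry of
$w'\circ j$ by a fresh uniform vertex. The resulting sequence is uniform in
$V^M$. On average at most $M^2/(2M')$ entries are replaced, and each replacement
changes the distance by at most $k/M$. So the last expectation is at most
$\Delta_M(H)+kM/(2M')\le\Delta_M(H)+\eta$.

For~(c), let $N=N_\alpha(H)$ and choose $f$ and $R$ with $d(H,R\circ f)\le\alpha$.
Let $\tau$ be the total variation distance between the laws of $f(v)$ and
$f(w_i)$, for fixed $w$ and uniform $v\in V$ and $i\in[M]$. There is an overlay on
$V\times[M]$ under which $f(v)\ne f(w_i)$ has probability $\tau$. Hence
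\[
 \delta^*(H,H[w])\le\alpha+k\tau+d(R\circ f\circ w,H[w]).
\]
The last term has expectation at most $\alpha+\binom k2/M$. If
$\mu_1,\dots,\mu_N$ are the relative sizes of the fibers of $f$, then
$\EE\tau\le\frac12\sum_a\sqrt{\mu_a/M}\le\frac12\sqrt{N/M}$. The bound on $M$
gives the claim.
\end{proof}

The proof of the Sampling Lemma conditions on a few random pairs of an overlay in
order to make further pairs almost independent. This device is known as pinning
or correlation rounding~\cite{Mon,RT}. We denote by $\cL(\cdot)$ the law of a
random variable, by $\Ent$ Shannon entropy, by $I$ mutual information and by $D$
relative entropy, all in nats. Recall Pinsker's inequality $\TV\le\sqrt{D/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
For each $w$, fix an overlay $X_w$ on $U\times[M]$ of cost $\delta^*(G,H[w])$.
Choose $w$ uniformly. Given $w$, draw $(u_1,i_1),(u_2,i_2),\dots$ independently
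from $X_w$, and put $v_s=w_{i_s}$. The triples $(u_s,i_s,v_s)$ are exchangeable.
Let $P_t$ be the list of the first $t$ of them. Since $X_w$ is an overlay, each of
$u_{t+1}$ and $i_{t+1}$, taken on its own, is uniform and independent of
$(w,P_t)$. Moreover, for every $t$,
\begin{equation}\label{eq:true-cost}
 \PP\big(G(u_{t+1},\dots,u_{t+k})\ne H(v_{t+1},\dots,v_{t+k})\big)
 =\EE\,\delta^*(G,H[w]).
\end{equation}
Let $\nu$ be the uniform distribution on $V$, and set
\[
 m=\lceil\sqrt M\rceil,\qquad
 a=\frac{km}{M}+\sqrt{\frac{km\ln M}{2M}},\qquad
 b=\sqrt{\frac{\ln M}{2m}}.
\]

We first show that
\begin{equation}\label{eq:marginal}
 \EE\TV\big(\cL(v_{t+1}\mid P_t),\nu\big)\le a\qquad\text{for all }t\le km.
\end{equation}
Let $A=(u_s,i_s)_{s\le t}$ and $J=\{i_1,\dots,i_t\}$, so that $P_t$ carries the
same information as $(A,(w_i)_{i\in J})$. The sequence $(u_1,\dots,u_t)$ is
independent of $w$, and $(i_1,\dots,i_t)$ takes at most $M^t$ values. Hence
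\[
 \EE\, D\big(\cL(w\mid A)\,\|\,\nu^{\otimes M}\big)=I(w;A)\le t\ln M.
\]
Given $A$, apply the chain rule, revealing the entries indexed by $J$ first.
Since relative entropy with respect to a product measure is superadditive, we get
\[
 \EE\sum_{i\notin J}D\big(\cL(w_i\mid P_t)\,\|\,\nu\big)\le t\ln M.
\]
The law $\cL(v_{t+1}\mid P_t)$ is the average of the laws $\cL(w_i\mid P_t)$ over
$i\in[M]$. The indices in $J$ contribute at most $t/M$ to its distance from $\nu$.
By the inequalities of Pinsker and Jensen, the others contribute at most
$\sqrt{t\ln M/(2M)}$ on average. This proves~\eqref{eq:marginal}.

Next, consider $\Phi(t)=\Ent(u_{t+1}\mid v_{t+1},P_t)$. By exchangeability, $\Phi$
is non-increasing. Also
\[
 \ln|U|\ge\Phi(t)\ge\Ent(u_{t+1}\mid i_{t+1},w)\ge\ln|U|-\ln M.
\]
So we may fix $t\in\{0,k,\dots,(m-1)k\}$ with $\Phi(t)-\Phi(t+k)\le(\ln M)/m$.
For $v\in V$, let $\kappa_v=\cL(u_{t+1}\mid v_{t+1}=v,P_t)$, defined arbitrarily
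if the condition has probability zero. By exchangeability, $\kappa_v$ is also the
law of $u_{t+j}$ given $v_{t+j}=v$ and $P_t$, for every $j\ge1$. For
$1\le j\le k$ it follows that
\begin{equation}\label{eq:pinned}
 \EE\, D\big(\cL(u_{t+j}\mid v_{t+j},P_{t+j-1})\,\|\,\kappa_{v_{t+j}}\big)
 =\Phi(t)-\Phi(t+j-1)\le\frac{\ln M}{m}.
\end{equation}

Define a distribution $Y$ on $U\times V$, depending on $P_t$, by
$Y(u,v)=\nu(v)\kappa_v(u)$. By~\eqref{eq:marginal}, \eqref{eq:pinned} and Pinsker's
inequality,
\[
 \EE\TV\big(\cL((u_{t+j},v_{t+j})\mid P_{t+j-1}),\,Y\big)\le a+b
 \qquad(1\le j\le k).
\]
In~\eqref{eq:true-cost}, replace the pairs $(u_{t+j},v_{t+j})$ by independent
draws from $Y$, one at a time for $j=k,\dots,1$. This shows that
\[
 \EE\cost(Y)\le\EE\,\delta^*(G,H[w])+k(a+b).
\]
The $V$-marginal of $Y$ is uniform. The $U$-marginal of
$\cL((u_{t+1},v_{t+1})\mid P_t)$ is uniform too, and this law is at distance
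$\TV(\cL(v_{t+1}\mid P_t),\nu)$ from $Y$. Thus Fact~\ref{fact:tv}(b)
and~\eqref{eq:marginal} give $\delta^*(G,H)\le\EE\cost(Y)+ka$. Finally,
$m\le2\sqrt M$ and $\ln M\ge1$ imply $k(2a+b)\le\omega(M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
A bijection $\pi\colon U\to V$ defines an overlay $X_\pi$, the law of $(u,\pi(u))$
for uniform $u$. Its cost is $d(G,H\circ\pi)$. By the \emph{cost of a list} of
bijections we mean the cost of the average of their overlays.

By Birkhoff's theorem, an optimal overlay is a convex combination of overlays
$X_\pi$. Let $h=\lceil\log_2n\rceil$ and draw $2^h$ bijections independently
according to this combination. Since $k$ uniform positions in the list are
distinct with probability at least $1-\binom k2/n$, some list of length $2^h$ has
cost at most $\delta^*(G,H)+k^2/\sqrt n$. It now suffices to halve the length of a
list while increasing its cost by at most $k^2/\sqrt n$, and to do this $h$ times.

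Let $L=\lceil\sqrt n\rceil$ and split the list into pairs $(\pi,\pi')$. Cut each
cycle of the permutation $\pi^{-1}\pi'$ of length $\ell>L$ into
$\lceil\ell/L\rceil\le2\ell/L$ arcs of length at most $L$, and close each arc into
a cycle. This changes at most $2n/L$ values of $\pi'$. Doing so for all pairs
increases the cost of the list by at most $k/L$, by Fact~\ref{fact:tv}(a).

The maps $\pi$ and $\pi'$ have the same image on each cycle of $\pi^{-1}\pi'$. We
may therefore merge them into one bijection by tossing a fair coin for each cycle
and using $\pi$ or $\pi'$ on it. Do this independently for all pairs. A draw from
the new average overlay is specified by a pair and a vertex. Among $k$ draws, two
use the same coin with probability at most $\binom k2L/n$. Otherwise, averaged
over the coins, they behave as $k$ draws from the list before merging. Hence some
outcome of the coins increases the cost by at most $\binom k2L/n$. The total
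increase is at most $k/L+\binom k2L/n\le k^2/\sqrt n$.
\end{proof}

\section{Testers force close samples}\label{sec:lower}

Let $H$ be a $k$-graph on a set $V$ of size $n$, and let $1\le M\le n$. Choose
$w\in V^M$ uniformly. Independently, choose $g\colon V\to[M]$ uniformly among the
maps whose fibers all have size $\lfloor n/M\rfloor$ or $\lceil n/M\rceil$. We call
the $k$-graph $G=H[w]\circ g$ a \emph{random $M$-crunch} of $H$. This construction
and the following lemma are a form of the crunching argument of~\cite{CFGM}.

\begin{lemma}\label{lem:crunch}
An $\eps$-tester for $H$ that makes at most $q$ queries accepts a random
$M$-crunch of $H$ with probability at least $2/3-(kq)^2/M$.
\end{lemma}

\begin{proof}
Let $s=kq$. We may assume that $s\le n$, as the bound is trivial otherwise.
Consider the inputs $H\circ\phi$, where $\phi$ is either $w\circ g$ or a uniform
permutation of $V$. In both cases the law of $\phi$ is invariant under permuting
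its domain.

Fix the random choices of the tester. Reveal $\phi(x)$ when a vertex $x$ first
appears in a query, and add further vertices at the end so that exactly $s$ values
are revealed. The output is a function of the revealed sequence. Each new vertex is
determined by the earlier values, so by invariance this sequence has the law of
$(\phi(x_1),\dots,\phi(x_s))$ for any fixed distinct $x_1,\dots,x_s$.

For a uniform permutation, this law is within $\binom s2/n$ of the uniform
distribution on $V^s$. For $\phi=w\circ g$, it is within $\binom s2/M$, because two
distinct vertices lie in the same fiber of $g$ with probability at most
$(\lceil n/M\rceil-1)/(n-1)\le1/M$. Hence the acceptance probabilities in the two
cases differ by at most $s^2/M$.
\end{proof}

A tester with few queries must therefore accept many crunches, and these must be
close to $H$.

\begin{theorem}\label{thm:lower}
For every $k$-graph $H$, every $\eps>0$ and every $0<\gamma\le1/2$,
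\[
 K_{\eps+\gamma}(H)\le C_k\gamma^{-3}\big(Q_\eps(H)^2+\gamma^{-5}\big).
\]
\end{theorem}

\begin{proof}
Let $q=Q_\eps(H)$, $\eta=\gamma/4$ and $M=\max\{M_0(\eta),10(kq)^2\}$.
By~\eqref{eq:M0}, it is enough to prove that $\Delta_{M'}(H)\le\eps+\gamma$ whenever
$M'\ge k^3M/\eta^3$. If $n<kM/\eta$, then $M'\ge k^2N_0(H)/\eta^2$, and this follows
from Lemma~\ref{lem:samples}(c). So assume that $n\ge kM/\eta$.

Let $G=H[w]\circ g$ be a random $M$-crunch. By Lemma~\ref{lem:crunch},
\[
 \frac23-\frac1{10}\le\PP(\text{the tester accepts }G)
 \le\PP\big(\delta(G,H)\le\eps\big)+\frac13 .
\]
Thus, with probability more than $1/5$, some permutation $\pi$ satisfies
$d(H,G\circ\pi)\le\eps$. In that case the law of $(v,g(\pi(v)))$, for uniform $v$,
has cost at most $\eps$ for the pair $(H,H[w])$. Its first marginal is uniform and
its second is within $M/(2n)$ of uniform. So $\delta^*(H,H[w])\le\eps+\eta$ by
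Fact~\ref{fact:tv}(b).

This event must intersect the event in Lemma~\ref{lem:samples}(a), and hence
$\Delta_M(H)\le\eps+2\eta$. Lemma~\ref{lem:samples}(b) now gives
$\Delta_{M'}(H)\le\eps+4\eta=\eps+\gamma$.
\end{proof}

\section{Close samples give testers}\label{sec:upper}

Let $R$ be a $k$-graph on $[M]$. A \emph{labeling} of $V$ is a function
$p\colon V\times[M]\to[0,1]$ such that each $p(v,\cdot)$ is a probability
distribution. Its \emph{load} $\lambda_p$ is the average of these distributions, and
$p$ is \emph{balanced} if $\lambda_p$ is uniform. For a $k$-graph $G$ on $V$, let
$\err(G,p)$ be the cost of the distribution $p/|V|$ for the pair $(G,R)$. Then
$\delta^*(G,R)$ is the minimum of $\err(G,p)$ over all balanced labelings.

Given $H$ and $p$, we measure how badly a label $i$ fits a vertex $v$ by
\[
 e_p(v,i)=\PP\big(H(v,y_1,\dots,y_{k-1})\ne R(i,\ell_1,\dots,\ell_{k-1})\big),
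\]
where the pairs $(y_j,\ell_j)$ are drawn independently from $p/|V|$. The next lemma
provides an almost optimal labeling that is a smooth function of its own values
$e_p(v,i)$. Equation~\eqref{eq:gibbs} is a mean-field equation with a constraint on
the load; see~\cite{JKM} for the use of mean-field free energies in sampling. Its
multiplicative stability is that of the exponential mechanism of McSherry and
Talwar~\cite{MT}.

\begin{lemma}\label{lem:gibbs}
Let $H$ be a $k$-graph on $V$ and let $\beta>0$. There are a balanced labeling $p$
and real numbers $\varphi_1,\dots,\varphi_M$ such that
$\err(H,p)\le\delta^*(H,R)+k(\ln M)/\beta$ and
\begin{equation}\label{eq:gibbs}
 p(v,i)=\frac{\exp(\varphi_i-\beta e_p(v,i))}{\sum_j\exp(\varphi_j-\beta e_p(v,j))}
 \qquad\text{for all }v\in V,\ i\in[M].
\end{equation}
\end{lemma}

\begin{proof}
Let $n=|V|$ and $S(p)=-\frac1n\sum_{v,i}p(v,i)\ln p(v,i)$. Choose a balanced labeling
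$p$ that minimizes
\[
 F(p)=\err(H,p)-\frac k\beta\,S(p).
\]
The bound on $\err(H,p)$ follows from $0\le S\le\ln M$.

All entries of $p$ are positive. Otherwise, mixing $p$ with the constant labeling
$1/M$ in a small proportion $\theta$ would change the polynomial $\err$ by
$O(\theta)$ and increase $S$ by $\Omega(\theta\ln(1/\theta))$, which would decrease
$F$. The only remaining constraints fix the row and column sums of $p$. Hence there
are Lagrange multipliers with $\partial F/\partial p(v,i)=a_v+b_i$. As $H$ and $R$
are symmetric, the product rule gives
\[
 \frac{\partial F}{\partial p(v,i)}
 =\frac kn\Big(e_p(v,i)+\frac{1+\ln p(v,i)}{\beta}\Big).
\]
Solving for $p(v,i)$ yields~\eqref{eq:gibbs} with $\varphi_i=\beta nb_i/k$.
\end{proof}

For a distribution $\lambda$ on $[M]$, let
$\chi(\lambda)=M\sum_i(\lambda_i-1/M)^2$. By the Cauchy--Schwarz inequality,
$\lambda$ is within total variation distance $\sqrt{\chi(\lambda)}/2$ of uniform. We
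check loads with the collision test of Goldreich and Ron~\cite{GR}. Tolerance with
respect to $\chi$ is a known feature of identity testing~\cite{ADK}, and we include
the short proof of the form we need.

\begin{lemma}\label{lem:collision}
Let $0<\eta\le1$ and $s\ge400\sqrt M/\eta^2$. Draw $s$ independent samples from a
distribution $\lambda$ on $[M]$, and let $c$ be the number of pairs of equal samples.
Say that the samples \emph{pass} if $Z=Mc/\binom s2-1$ is at most $5\eta^2/2$. Then
they pass with probability at least $3/4$ if $\chi(\lambda)\le\eta^2$, and with
probability at most $1/4$ if $\chi(\lambda)\ge4\eta^2$.
\end{lemma}

\begin{proof}
Write $\chi=\chi(\lambda)$, so that $\EE Z=\chi$. The variance formula for a
$U$-statistic of order two gives $\Var Z\le4\zeta_1/s+4\zeta_2/s^2$, where
\[
 \zeta_1\le\sum_i\lambda_i(M\lambda_i-1)^2\le\chi\max_iM\lambda_i
 \le\chi\big(1+\sqrt{M\chi}\big),\qquad
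 \zeta_2\le M^2\sum_i\lambda_i^2=M(1+\chi).
\]
With $t=\max\{\chi,\eta^2\}$ we obtain
\[
 \frac{\Var Z}{t^2}\le\frac4{s\eta^2}+\frac{4\sqrt M}{s\eta}+\frac{8M}{s^2\eta^4}<0.021 .
\]
By Chebyshev's inequality, $|Z-\chi|<3t/8$ with probability at least $3/4$. Both
claims follow.
\end{proof}

We can now build the tester.

\begin{theorem}\label{thm:upper}
Let $H$ be a $k$-graph, let $\eps>0$ and $0<\gamma\le1/2$, and put
$\eta=\gamma/(8k)$ and $M=\max\{K_\eps(H),M_0(\eta)\}$. There is a non-adaptive
$(\eps+\gamma)$-tester for $H$ whose number of queries is at most
\[
 C_k\big(\gamma^{-10}\sqrt M\,\ln^7M+\gamma^{-3k}\big).
\]
\end{theorem}

\begin{proof}
Let $V$ be the vertex set of $H$ and $n=|V|$. If $k^2\log_2(4n)/\sqrt n>\eta$, then
$n\le C_k\gamma^{-3}$ and the tester reads all of $G$. So assume that the error term
in Lemma~\ref{lem:rounding} is at most $\eta$. Set
\[
 \beta=\frac{\ln M}{\eta},\qquad \xi=\frac{\eta}{8\beta},\qquad
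 m=\Big\lceil\xi^{-2}\ln\frac{40M^2}{\eta}\Big\rceil,\qquad
 s=\Big\lceil\frac{400\sqrt M}{\eta^2}\Big\rceil,\qquad \Lambda=M^{(k-1)m}.
\]
Let $L$ be the least odd integer with $L\ge8\ln(20\Lambda)$, and let
$T=\lceil L/\eta^2\rceil$. The tester proceeds as follows, with all choices made
independently.

\begin{enumerate}[(1)]
\item Choose $w\in V^M$ uniformly and put $R=H[w]$. Apply Lemma~\ref{lem:gibbs} to
$H$, $R$ and $\beta$ to obtain $p$ and $\varphi_1,\dots,\varphi_M$. This step makes no
queries.

\item Choose a \emph{core} of $m$ uniform tuples $y^1,\dots,y^m\in V^{k-1}$. A
\emph{guess} is a list $\ell=(\ell^1,\dots,\ell^m)$ of elements of $[M]^{k-1}$, so
there are $\Lambda$ guesses. Each guess defines a labeling $p_\ell$ of $V$ by
\[
 \hat e_\ell(v,i)=\frac1m\big|\{a\in[m]\colon G(v,y^a)\ne R(i,\ell^a)\}\big|,\qquad
 p_\ell(v,i)=\frac{\exp(\varphi_i-\beta\hat e_\ell(v,i))}
                  {\sum_j\exp(\varphi_j-\beta\hat e_\ell(v,j))}.
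\]
The $m$ values $G(v,y^a)$ determine $p_\ell(v,\cdot)$ for all guesses at once.

\item Choose $L$ groups of $s$ uniform vertices, and $T$ uniform tuples from $V^k$.
Query $G$ on the $T$ tuples. Also query $G(v,y^1),\dots,G(v,y^m)$ for every vertex $v$
that occurs in a group or in one of these tuples.

\item For each guess $\ell$, give every occurrence of such a vertex $v$ an independent
label drawn from $p_\ell(v,\cdot)$. The guess passes the \emph{load test} if the labels
of more than half of the groups pass in the sense of Lemma~\ref{lem:collision}. It
passes the \emph{edge test} if the value of $G$ on a tuple differs from the value of
$R$ on its labels for at most $(\eps+4k\eta)T$ of the $T$ tuples.

\item Accept if and only if some guess passes both tests.
\end{enumerate}

The queries are non-adaptive, and there are at most $Lsm+T(km+1)$ of them. Since
$M\ge1/\eta$, we have $m\le C_k\gamma^{-4}\ln^3M$ and $L\le C_k\gamma^{-4}\ln^4M$.
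This gives the stated bound.

Fix $w$, the core and a guess $\ell$. The labels in the groups are independent samples
from $\lambda_{p_\ell}$. The $T$ disagreements are independent events of probability
$\err(G,p_\ell)$. By Lemma~\ref{lem:collision} and Hoeffding's inequality, each of the
following therefore holds with probability at least $1-e^{-L/8}\ge1-1/(20\Lambda)$
whenever its hypothesis is satisfied.
\begin{enumerate}[(T1)]
\item The guess passes the load test if $\chi(\lambda_{p_\ell})\le\eta^2$, and fails it
if $\chi(\lambda_{p_\ell})\ge4\eta^2$.
\item The guess passes the edge test if $\err(G,p_\ell)\le\eps+3k\eta$, and fails it if
$\err(G,p_\ell)>\eps+5k\eta$.
\end{enumerate}

\smallskip
Suppose first that $G$ is isomorphic to $H$. Relabeling $G$ does not change the
acceptance probability, so we may assume that $G=H$. As $M\ge K_\eps(H)$,
Lemma~\ref{lem:samples}(a) shows that $\delta^*(H,R)\le\eps+\eta$ with probability at
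least $19/20$. Fix such a $w$. Then
\begin{equation}\label{eq:errp}
 \err(H,p)\le\eps+\eta+k\eta .
\end{equation}

For the analysis, form a random guess $\ell$ by giving each entry $y$ of each core
tuple an independent label drawn from $p(y,\cdot)$. For fixed $v$ and $i$, the number
$\hat e_\ell(v,i)$ is then the average of $m$ independent indicators with mean
$e_p(v,i)$. Call $v$ \emph{bad} if $|\hat e_\ell(v,i)-e_p(v,i)|>\xi$ for some $i$. By
Hoeffding's inequality, each vertex is bad with probability at most
$2Me^{-2m\xi^2}\le\eta/(20M)$. By Markov's inequality, with probability at least $9/10$
the fraction of bad vertices is at most $\eta/(2M)$. Fix a core and a guess for which
this holds.

If $v$ is not bad, then~\eqref{eq:gibbs} shows that $p_\ell(v,i)/p(v,i)$ lies between
$e^{-2\beta\xi}=e^{-\eta/4}$ and $e^{\eta/4}$. Hence
\begin{equation}\label{eq:mult}
 |p_\ell(v,i)-p(v,i)|\le\frac\eta2\,p(v,i)\qquad\text{for all }i\in[M].
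\end{equation}
Average over $v$, using that $p$ is balanced and that bad vertices contribute at most
$\eta/(2M)$. This gives $|\lambda_{p_\ell}(i)-1/M|\le\eta/M$ for every $i$, and so
$\chi(\lambda_{p_\ell})\le\eta^2$. Inequality~\eqref{eq:mult} also gives
$\TV(p_\ell/n,p/n)\le\eta/4+\eta/(2M)\le\eta$. By Fact~\ref{fact:tv}(a)
and~\eqref{eq:errp},
\[
 \err(G,p_\ell)\le\eps+\eta+2k\eta\le\eps+3k\eta .
\]
By~(T1) and~(T2), this guess passes both tests with probability at least $9/10$.
Altogether, the tester accepts with probability at least $1-1/20-1/10-1/10>2/3$.

\smallskip
Now suppose that $\delta(G,H)>\eps+\gamma$. Lemmas~\ref{lem:rounding}
and~\ref{lem:sampling} give $\EE\,\delta^*(G,R)>\eps+\gamma-2\eta$. By
Lemma~\ref{lem:samples}(a), with probability at least $19/20$ we have
\begin{equation}\label{eq:far}
 \delta^*(G,R)>\eps+\gamma-3\eta\ge\eps+6k\eta .
\end{equation}
Fix such a $w$ and an arbitrary core. No guess satisfies both
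$\chi(\lambda_{p_\ell})<4\eta^2$ and $\err(G,p_\ell)\le\eps+5k\eta$. Indeed, its load
would be within $\eta$ of uniform, and Fact~\ref{fact:tv}(b) would
contradict~\eqref{eq:far}. By~(T1) and~(T2), each guess passes both tests with
probability at most $1/(20\Lambda)$. A union bound over the guesses shows that the
tester accepts with probability at most $1/20+1/20<1/3$.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with~\eqref{eq:M0} and
$\gamma\le1/2$, prove Theorem~\ref{thm:main}. It remains to deduce the statements about
partition numbers.

\begin{proof}[Proof of Corollary~\ref{cor:partition}]
For~(i), we may assume that $M=N_\eps(H)-1$ is positive. Every $M$-crunch $G$ satisfies
$\delta(G,H)>\eps$, since otherwise $N_\eps(H)\le M$. A tester thus accepts it with
probability at most $1/3$, and Lemma~\ref{lem:crunch} gives $(kQ_\eps(H))^2\ge M/3$.

For~(ii), Lemma~\ref{lem:samples}(c) gives
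$K_{2\alpha+\gamma/2}(H)\le\lceil4k^2N/\gamma^2\rceil$. Now apply
Theorem~\ref{thm:main}\ref{it:upper} with $2\alpha+\gamma/2$ and $\gamma/2$ in place of
$\eps$ and $\gamma$.
\end{proof}

\begin{example}\label{ex:random}
Let $k=2$, fix $0<\rho\le1/2$ and a small $\gamma>0$, and let $H$ be a binomial random
graph on $n$ vertices with edge probability $\rho$. Put $M=\lfloor cn\rfloor$, where
$0<c\le\gamma/2$ is small in terms of $\gamma$. There are at most $M^n2^{M^2}$ functions
$S=R\circ f$ with $f\colon V\to[M]$ and $R$ symmetric. By Hoeffding's inequality and a
union bound, with probability $1-o(1)$ each of them satisfies
\[
 |d(H,S)-\rho-\sigma(1-2\rho)|\le\gamma,
\]
where $\sigma$ is the average value of $S$. Fix such an $H$ of density $\rho+o(1)$. Then
$N_\alpha(H)>M$ for $\alpha<\rho-\gamma$, while $N_{\rho+\gamma}(H)=1$.

The density of $H[w]$ has mean $\rho+o(1)$ and variance $O(1/M)$, and the density of the
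corresponding crunch differs from it by at most $M/n\le c$. So, with probability
$1-o(1)$, a random $M$-crunch $G$ has density at least $\rho-\gamma$, and hence
$\delta(G,H)\ge2\rho(1-\rho)-2\gamma$. Lemma~\ref{lem:crunch} shows that
$Q_\eps(H)=\Omega(\sqrt n)$ for $\eps<2\rho(1-\rho)-2\gamma$. On the other hand, a random
bijection shows that a graph of density $\sigma$ is within distance
$\rho+\sigma(1-2\rho)+o(1)$ of $H$. Estimating the density of the input therefore gives
$Q_\eps(H)=O(\gamma^{-2})$ for $\eps\ge2\rho(1-\rho)+\gamma$.

Thus $N_\alpha(H)$ drops from linear to constant at $\alpha=\rho$, whereas $Q_\eps(H)$
becomes constant at $\eps=2\rho(1-\rho)$. Letting $\rho\to0$ shows that the factor $2$
in Corollary~\ref{cor:partition}(ii) is best possible. Taking $\rho=1/2$ shows that
$N_\eps$ in Corollary~\ref{cor:partition}(i) cannot be replaced by $N_{\eps-\gamma}$ for
any fixed $\gamma>0$.
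\end{example}

\end{document}
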